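\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\vct}[1]{\bm{#1}}
\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\newcommand{\Prob}[1]{\mathbb{P}\left\{ #1 \right\}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}

\title{Concentration of Intrinsic Volumes by Dilation}
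\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lotz, McCoy, Nourdin, Peccati, and Tropp proved that the intrinsic volumes of a
convex body in $\R^n$ concentrate on $O(\sqrt{n})$ consecutive indices.
This note gives a short proof of their theorem, with better constants,
that needs nothing from geometry beyond Steiner's formula.
The variance bound comes from the log-concavity of the generating function of
the intrinsic volumes. The tail inequality follows by applying the variance
bound to the dilates of the body.
\end{abstract}

\maketitle

\section{Introduction and Main Result}

The intrinsic volumes of a convex body, divided by their sum, form a probability
distribution. Lotz et al.~\cite{LMNPT20} discovered that this distribution is
always concentrated near its mean. The existing proofs rest on variance or
information inequalities for log-concave measures, or else on the
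Alexandrov--Fenchel inequality. In this note, we show that it is enough to
watch how the sum of the intrinsic volumes changes when the body is dilated.
The complete argument occupies Sections~\ref{sec:gf}--\ref{sec:tails}.
Steiner's formula is the only result that it quotes.

\subsection{Convex Bodies and Intrinsic Volumes}

Fix $n \geq 1$, and let $\K \subset \R^n$ be a nonempty \emph{convex body},
that is, a compact convex set. Its interior may be empty.
We write $\dist(\vct{x}, \K)$ for the Euclidean distance from $\vct{x}$ to $\K$.
The Euclidean unit ball $\B_n$ has volume $\kappa_n = \pi^{n/2}/\Gamma(1+n/2)$,
and $\kappa_0 = 1$.

We take the following classical statement as the definition of the intrinsic
volumes. It is equivalent to the definition by random projections used
in~\cite{LMNPT20}; see~\cite[Chaps.~4 and~5]{Sch14}.

\begin{fact}[Steiner's Formula] \label{fact:steiner}
There are nonnegative numbers $V_0(\K) = 1, V_1(\K), \dots, V_n(\K)$,
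called the intrinsic volumes of $\K$, for which
\[
\Vol_n(\K + r\B_n) = \sum_{j=0}^n r^{n-j} \kappa_{n-j} V_j(\K)
\quad\text{for all $r \geq 0$.}
\]
\end{fact}

Rescaling both sides shows that $V_j(\lambda \K) = \lambda^j V_j(\K)$ for $\lambda > 0$.

\begin{definition}[Generating Function and Random Variable]
The \emph{generating function} of $\K$ is the polynomial
\[
G_{\K}(\lambda) := \sum_{j=0}^n \lambda^j V_j(\K).
\]
The number $G_{\K}(1)$ is the \emph{Wills functional} of $\K$.
The \emph{intrinsic volume random variable} $Z_{\K}$ has the distribution
$\Prob{Z_{\K} = j} = V_j(\K)/G_{\K}(1)$ for $j = 0, 1, \dots, n$.
\end{definition}

\subsection{Concentration of Intrinsic Volumes}

Here is the result that we will prove.

\begin{theorem}[Concentration of Intrinsic Volumes] \label{thm:main}
For every nonempty convex body $\K \subset \R^n$,
\[
\Var[Z_{\K}] \leq \E Z_{\K} \leq n.
\]
Moreover, for every $t \geq 0$,
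\[
\Prob{ |Z_{\K} - \E Z_{\K}| \geq t\sqrt{n} } \leq 2\e^{-t^2/2}.
\]
\end{theorem}

Theorem~\ref{thm:main} contains the main result of Lotz et
al.~\cite[Thm.~1.11]{LMNPT20}, which has the variance bound $4n$ and the tail
bound $2\e^{-3t^2/28}$ for $0 \leq t \leq \sqrt{n}$. Their refined estimates
also follow from the proof (Remark~\ref{rem:refined}).

The argument has three steps. Since $\dist(\vct{x}, \lambda\K)$ is a convex
function of the pair $(\lambda, \vct{x})$, the polynomial $G_{\K}$ is
log-concave on $(0,\infty)$ (Section~\ref{sec:gf}). The inequality
$(\log G_{\K})''(1) \leq 0$ is exactly the variance bound
(Section~\ref{sec:var}). Finally, every exponential tilt of $Z_{\K}$ is the
intrinsic volume random variable of a dilate of $\K$, so the variance bound
implies the tail bound (Section~\ref{sec:tails}).
Section~\ref{sec:sharp}, which is not needed for Theorem~\ref{thm:main},
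shows that the same method gives the best constant in the variance bound.

\subsection{Related Work}

We describe the earlier proofs first, and then the sources of our ingredients.

\subsubsection{Concentration of Information}

Lotz et al.~\cite{LMNPT20} attach a log-concave density to $\K$ and express the
variance and the moment generating function of $Z_{\K}$ through the information
content of that density. They then invoke the sharp varentropy and
concentration bounds presented by Fradelizi, Madiman \& Wang~\cite{FMW16},
and they simplify the resulting Bennett inequality.
Lotz \& Tropp~\cite[App.~D]{LT22} obtain stronger estimates by combining
variance inequalities for measures on $\R^n$ with the entropy method.
We keep the distance integral from these papers, but we need neither the
auxiliary random variable nor any of these inequalities.

\subsubsection{Ultra-Log-Concavity}

The Alexandrov--Fenchel inequality implies that the intrinsic volumes are
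ultra-log-concave~\cite{Che76,McM91}. From this fact, Aravinda, Marsiglietti \&
Melbourne~\cite{AMM22} derived the bounds in Theorem~\ref{thm:main} by discrete
localization, so these constants are not new. Marsiglietti \&
Melbourne~\cite{MM22} replaced localization with a short comparison in the
convex order. Their method yields more than concentration. For instance, it
shows that balls maximize the entropy of $Z_{\K}$ for a given mean, which
corrects the separate claim about cubes in~\cite[Thm.~1.13]{LMNPT20}.
Both proofs, however, depend on the Alexandrov--Fenchel inequality.
In the present proof, its place is taken by the fact that lengths add under
Minkowski addition of intervals.

\subsubsection{The Wills Functional}

Proposition~\ref{prop:hadwiger} is due to Hadwiger~\cite{Had75}.
Proposition~\ref{prop:prekopa} is a case of Pr\'ekopa's theorem~\cite{Pre73},
and we give the standard proof by level sets; see~\cite{Gar02}.
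Proposition~\ref{prop:lc} is a case of the log-concavity of the Wills
functional, which Alonso-Guti\'errez, Hern\'andez Cifre \& Yepes
Nicol\'as~\cite[Thm.~1.4]{AHY21} deduced from the Pr\'ekopa--Leindler
inequality. Mourtada~\cite[Sec.~5]{Mou25} studies this property and the
behavior of the Wills functional under dilation. The tilting argument in
Section~\ref{sec:tails} is the usual proof of Hoeffding's
lemma~\cite[Lem.~2.2]{BLM13}; compare the method of~\cite{LT22}.
Our contribution is the observation that these elementary pieces, all proved
below, already give the whole concentration theorem.

\section{Log-Concavity of the Generating Function}
\label{sec:gf}

We write $G_{\K}(\lambda)$ as the integral of a log-concave function of
$(\lambda, \vct{x})$, and we integrate out the coordinates of $\vct{x}$ one at
a time. A positive function is \emph{log-concave} when its logarithm is concave.

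\subsection{A Distance Integral}

The first step is to average Steiner's formula over the radius.

\begin{proposition}[Hadwiger's Integral] \label{prop:hadwiger}
For each $\lambda > 0$,
\[
G_{\K}(\lambda) = \int_{\R^n} \e^{-\pi \dist^2(\vct{x}, \lambda\K)} \dd\vct{x}.
\]
\end{proposition}

\begin{proof}
We have $\e^{-\pi d^2} = \int_d^\infty 2\pi r \e^{-\pi r^2} \dd r$, and
$\dist(\vct{x}, \lambda\K) \leq r$ if and only if $\vct{x} \in \lambda\K + r\B_n$.
By Tonelli's theorem and Fact~\ref{fact:steiner}, the integral in the statement equals
\[
\int_0^\infty \Vol_n(\lambda\K + r\B_n) \, 2\pi r \e^{-\pi r^2} \dd r
= \sum_{j=0}^n \lambda^j V_j(\K) \cdot \kappa_{n-j}
  \int_0^\infty r^{n-j} \, 2\pi r \e^{-\pi r^2} \dd r.
\]
The substitution $u = \pi r^2$ shows that the last integral is $1/\kappa_{n-j}$.
\end{proof}

\subsection{Integrating Out One Variable}

Next, we check that integration over a line preserves log-concavity.

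\begin{proposition}[Marginals] \label{prop:prekopa}
Let $\mathsf{D} \subset \R^m$ be convex, and let
$f : \mathsf{D} \times \R \to (0, \infty)$ be log-concave. Assume that each
function $f(\vct{y}, \cdot)$ is bounded and integrable. Then
$F(\vct{y}) := \int_{\R} f(\vct{y}, s) \dd s$ is log-concave on $\mathsf{D}$.
\end{proposition}

\begin{proof}
Fix $\vct{y}_0, \vct{y}_1 \in \mathsf{D}$ and $\tau \in (0,1)$, and put
$\vct{y}_\tau := (1-\tau)\vct{y}_0 + \tau\vct{y}_1$.
Let $M_i := \sup_s f(\vct{y}_i, s)$ for $i = 0, 1$, and let
$M_\tau := M_0^{1-\tau} M_1^{\tau}$. For $u \in (0,1)$, the sets
\[
\I_i(u) := \{ s \in \R : f(\vct{y}_i, s) > u M_i \}, \qquad i \in \{0, \tau, 1\},
\]
are intervals, and $\I_0(u)$ and $\I_1(u)$ are nonempty. Log-concavity gives
$\I_\tau(u) \supset (1-\tau)\I_0(u) + \tau\I_1(u)$, so the lengths satisfy
$|\I_\tau(u)| \geq (1-\tau)|\I_0(u)| + \tau|\I_1(u)|$. Therefore,
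\[
\frac{F(\vct{y}_\tau)}{M_\tau}
\geq \int_0^1 |\I_\tau(u)| \dd u
\geq (1-\tau)\frac{F(\vct{y}_0)}{M_0} + \tau\frac{F(\vct{y}_1)}{M_1}
\geq \frac{F(\vct{y}_0)^{1-\tau} F(\vct{y}_1)^{\tau}}{M_\tau}.
\]
The last step is the inequality between the arithmetic and geometric means.
\end{proof}

\subsection{Dilation}

We now treat the dilation parameter as one more variable.

\begin{proposition}[Log-Concavity] \label{prop:lc}
The generating function $G_{\K}$ is log-concave on $(0, \infty)$.
\end{proposition}

\begin{proof}
Let $\lambda_0, \lambda_1 > 0$ and $\tau \in (0,1)$. Because $\K$ is convex,
\[
(1-\tau)\lambda_0 \K + \tau\lambda_1 \K \subset \big((1-\tau)\lambda_0 + \tau\lambda_1\big)\K.
\]
Together with the triangle inequality, this shows that
$(\lambda, \vct{x}) \mapsto \dist(\vct{x}, \lambda\K)$ is convex.
The square of a nonnegative convex function is convex, so
$f(\lambda, \vct{x}) := \e^{-\pi\dist^2(\vct{x}, \lambda\K)}$ is log-concave on
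$(0, \infty) \times \R^n$.

If $\K \subset R\B_n$, then
$\norm{\vct{x}}^2 \leq 2\dist^2(\vct{x}, \lambda\K) + 2\lambda^2 R^2$, whence
$f(\lambda, \vct{x}) \leq \e^{\pi\lambda^2 R^2} \e^{-\pi\norm{\vct{x}}^2/2}$.
Thus, for fixed $\lambda$, every partial integral of $f$ is bounded and
integrable in each remaining coordinate. Apply Proposition~\ref{prop:prekopa}
to $x_n, x_{n-1}, \dots, x_1$ in turn. By Proposition~\ref{prop:hadwiger},
the function that remains is $G_{\K}$.
\end{proof}

\begin{remark}[A Proof without Integrals]
The Brunn--Minkowski inequality states that
$\Vol_N((1-\tau)\mathsf{C} + \tau\mathsf{D}) \geq
\Vol_N(\mathsf{C})^{1-\tau}\Vol_N(\mathsf{D})^{\tau}$
for nonempty convex bodies in $\R^N$. A reader who grants it may replace this
section with the following argument. Embed $\K$ in $\R^N$, which does not
change its intrinsic volumes~\cite{Sch14}, and set
$\rho_N := \kappa_{N-1}/\kappa_N \sim \sqrt{N/2\pi}$. As $N \to \infty$,
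\[
\frac{\Vol_N(\lambda\K + \rho_N\B_N)}{\Vol_N(\rho_N\B_N)}
= \sum_{j=0}^n \lambda^j V_j(\K) \prod_{i=0}^{j-1} \frac{\rho_{N-i}}{\rho_N}
\longrightarrow G_{\K}(\lambda).
\]
The left-hand side is log-concave in $\lambda$, and hence so is the limit.
For earlier uses of a growing ambient dimension, see~\cite{McM91,HY13}.
\end{remark}

\section{The Variance Bound}
\label{sec:var}

The first claim of Theorem~\ref{thm:main} now takes one line.
Since $G_{\K}(\lambda)/G_{\K}(1) = \E \lambda^{Z_{\K}}$,
Proposition~\ref{prop:lc} yields
\begin{equation} \label{eqn:var}
0 \geq (\log G_{\K})''(1)
= \E[Z_{\K}(Z_{\K} - 1)] - (\E Z_{\K})^2
= \Var[Z_{\K}] - \E Z_{\K}.
\end{equation}
As $Z_{\K} \leq n$, we conclude that $\Var[Z_{\K}] \leq \E Z_{\K} \leq n$.

\section{The Tail Bound}
\label{sec:tails}

No further geometry is required for the tails, because the variance bound
holds for every dilate of $\K$.

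\subsection{From Variance to Tails}

The next result converts a variance bound into a Gaussian tail bound.

\begin{proposition}[Tilting by Dilation] \label{prop:tilt}
Let $v > 0$, and suppose that $\Var[Z_{\lambda\K}] \leq v$ for all $\lambda > 0$.
Then, for each $s \geq 0$ and either choice of sign,
\[
\Prob{ \pm(Z_{\K} - \E Z_{\K}) \geq s } \leq \e^{-s^2/(2v)}.
\]
\end{proposition}

\begin{proof}
Let $\Lambda(\theta) := \log \E \e^{\theta Z_{\K}}$. The derivatives
$\Lambda'(\theta)$ and $\Lambda''(\theta)$ are the mean and variance of the
distribution with weights proportional to
$\e^{\theta j} V_j(\K) = V_j(\e^{\theta}\K)$. That is,
\begin{equation} \label{eqn:tilt}
\Lambda'(\theta) = \E Z_{\e^{\theta}\K}
\quad\text{and}\quad
\Lambda''(\theta) = \Var[Z_{\e^{\theta}\K}].
\end{equation}
Taylor's theorem gives $\Lambda(\theta) \leq \theta \E Z_{\K} + v\theta^2/2$
for all $\theta \in \R$. With $\theta = \pm s/v$, Markov's inequality bounds
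the probability by
$\e^{-s^2/v} \E \e^{\theta(Z_{\K} - \E Z_{\K})} \leq \e^{-s^2/(2v)}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The variance bound is~\eqref{eqn:var}. Applied to the convex body $\lambda\K$,
it gives $\Var[Z_{\lambda\K}] \leq n$ for all $\lambda > 0$.
Use Proposition~\ref{prop:tilt} with $v = n$ and $s = t\sqrt{n}$, and add the
two tails. \qed

\begin{remark}[Refined Estimates] \label{rem:refined}
Write $\Delta := \E Z_{\K}$. The bound $\Var[Z_{\K}] \leq 2(n + \Delta)$
of~\cite[Thm.~3.1]{LMNPT20} is immediate from~\eqref{eqn:var}.
The Bennett inequalities of~\cite[Thm.~4.1]{LMNPT20} can be written as
\[
\Prob{ \pm(Z_{\K} - \Delta) \geq s }
\leq \exp\left( -\frac{1}{2}\int_0^s \frac{s-u}{n + \Delta \pm u} \dd u \right).
\]
For the lower tail, we may assume $s \leq \Delta$, since otherwise the event is
empty. The denominator is then at least $n$ for both signs, so the right-hand
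side is at least $\e^{-s^2/(4n)}$. Our bound $\e^{-s^2/(2n)}$ is smaller.
In addition, the concave function $\log G_{\K}$ lies below its tangent at
$\lambda = 1$. This is the Poisson bound
$\E \lambda^{Z_{\K}} \leq \e^{(\lambda - 1)\Delta}$ of~\cite{AMM22}.
\end{remark}

\section{The Optimal Variance Constant}
\label{sec:sharp}

We can improve the constants by varying the width of the Gaussian along with
the size of the body. Refinements of this kind go back to~\cite[App.~D]{LT22},
and the extremal role of the ball is established in~\cite{MM22}.
The purpose of this section is to show that our argument reaches the best
constant with little extra work.

\subsection{A Second Parameter}

Each direction in the plane of the two parameters gives a variance bound.

\begin{proposition}[A Family of Variance Bounds] \label{prop:family}
Write $\Delta := \E Z_{\K}$. For every $c \in \R$,
\[
(1 + c/2)^2 \Var[Z_{\K}] \leq \Delta + \frac{c^2}{2}(n - \Delta).
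\]
\end{proposition}

\begin{proof}
For $a, b > 0$, Proposition~\ref{prop:hadwiger} and a change of variables give
\[
F(a,b) := \int_{\R^n} \e^{-\pi\dist^2(\vct{x}, a\K)/b} \dd\vct{x}
= \sum_{j=0}^n a^j b^{(n-j)/2} V_j(\K).
\]
The function $(d, b) \mapsto d^2/b$ is convex on $[0,\infty) \times (0,\infty)$
and increasing in $d$, so the integrand is log-concave in $(a, b, \vct{x})$.
As in Proposition~\ref{prop:lc}, it follows that $F$ is log-concave.
For $s$ near zero,
\[
\log\frac{F(1+s, 1-cs)}{F(1,1)} = \log \E \e^{\xi(s)},
\quad\text{where}\quad
\xi(s) := Z_{\K}\log(1+s) + \frac{n - Z_{\K}}{2}\log(1-cs).
\]
The second derivative at $s = 0$ is $\Var[\xi'(0)] + \E\xi''(0)$, and it is
nonpositive. To finish, substitute $\xi'(0) = (1 + c/2)Z_{\K} - cn/2$ and
$\xi''(0) = -Z_{\K} - c^2(n - Z_{\K})/2$.
\end{proof}

The choice $c = 0$ returns~\eqref{eqn:var}. The choice $c = -1$ gives the bound
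$2(n + \Delta)$ of~\cite[Thm.~3.1]{LMNPT20}, and the limit $c \to \infty$ gives
the bound $2(n - \Delta)$ of~\cite[Rem.~3.2]{LMNPT20}.
With $c = \sqrt{2}$, the right-hand side equals $n$ for every body.
In view of Proposition~\ref{prop:tilt}, we obtain
\begin{equation} \label{eqn:sharp}
\Var[Z_{\K}] \leq (6 - 4\sqrt{2})\, n
\quad\text{and}\quad
\Prob{ |Z_{\K} - \E Z_{\K}| \geq t\sqrt{n} } \leq 2\e^{-(3 + 2\sqrt{2})t^2/4}.
\end{equation}

\subsection{Euclidean Balls}

No constant smaller than $6 - 4\sqrt{2} \approx 0.343$ is valid in the variance
bound~\eqref{eqn:sharp} for all dimensions.

\begin{example}[Scaled Balls]
Fix $\theta \in \R$, and let $\K_n := \e^{\theta}\sqrt{n/2\pi}\,\B_n$.
Steiner's formula gives $V_j(\B_n) = \binom{n}{j}\kappa_n/\kappa_{n-j}$, so
\[
\frac{V_{j+1}(\K_n)}{V_j(\K_n)}
= \frac{\e^{\theta}\sqrt{2n}}{j+1} \cdot \frac{\Gamma((n-j+1)/2)}{\Gamma((n-j)/2)}
\quad\text{for $0 \leq j < n$.}
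\]
This ratio decreases in $j$ because $\Gamma$ is log-convex. It tends to
$\e^{\theta}\sqrt{1-y}/y$ when $n \to \infty$ and $j/n \to y \in (0,1)$.
The limit equals one at the point $y = x(\theta)$ determined by
$\theta = \log x - \frac{1}{2}\log(1-x)$. For each small $\varepsilon > 0$ and
all large $n$, the intrinsic volumes therefore decay geometrically, at a rate
independent of $n$, once $|j/n - x(\theta)| > \varepsilon$.
Hence $\E Z_{\K_n}/n \to x(\theta)$.

Suppose that $\Var[Z_{\K}] \leq Cn$ for all bodies in all dimensions.
By~\eqref{eqn:tilt}, the map $\theta \mapsto \E Z_{\K_n}/n$ is $C$-Lipschitz,
and so is its limit $x(\theta)$. But
\[
x'(\theta) = \left( \frac{1}{x} + \frac{1}{2(1-x)} \right)^{-1} = 6 - 4\sqrt{2}
\quad\text{when $x = 2 - \sqrt{2}$.}
\]
We conclude that $C \geq 6 - 4\sqrt{2}$.
\end{example}

\end{document}
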